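\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\setlength{\parskip}{5pt}

\title[Diameter for products of quantum graphs]{Diameter for products of quantum graphs and Paz's conjecture for rectangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

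\begin{abstract}
The Cartesian product of connected graphs on $n$ and $m$ vertices has diameter at most $n+m-2$. For quantum graphs the same assertion is a rectangular form of Paz's conjecture on the length of matrix algebras. We prove it for all strongly connected quantum graphs with $m\geq n$ and $m\geq(1+\sqrt2)n-3$. The bound is sharp, and no spectral, regularity or traciality assumption is needed. For arbitrary $n$ and $m$ we obtain the bound $\frac54(n+m)-2$. We also prove Paz's conjecture itself for generating sets whose defining relations have degree at most $2\sqrt n+1$. The proofs use a Hankel matrix over a generic division algebra, and the matrix statements hold over every field. The general square case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Quantum graphs appear in zero-error information theory as operator systems \cite{DSW}, in operator algebras as quantum relations \cite{Weaver}, and in the theory of quantum symmetries as quantum adjacency matrices \cite{MRV}. Connectivity for operator systems $S\subset M_n$ was defined in \cite{Swift} by asking that $S^k=M_n$ for some $k$. Courtney, Ganesan and Wasilewski \cite{CGW} showed that, for an arbitrary quantum graph, this generation property is equivalent to irreducibility of the quantum adjacency matrix. Connectivity is thus a part of noncommutative Perron--Frobenius theory \cite{EHK}.

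The quantitative counterpart of connectivity is the \textbf{diameter}. A strongly connected quantum graph acting on $\C^n$ has diameter at most $n-1$, for the same reason as a classical graph. Products are much harder. Classically one walks first in one factor and then in the other, so a Cartesian product has diameter at most $n+m-2$. In a product of quantum graphs the starting vector may be entangled, and this argument breaks down.

The problem can be stated in terms of matrices. Let $F$ be a field, and let $S\subset M_n(F)$ and $T\subset M_m(F)$ be subspaces that contain the identity and generate the respective matrix algebras. For a nonzero $n\times m$ matrix $x$ put
\begin{equation}\label{eq:balls}
X_j=\sum_{a+b=j}S^a\,x\,T^b,\qquad \ell(S,x,T)=\min\{j: X_j=M_{n\times m}(F)\}.
\end{equation}
Here a product of subspaces means the span of the products, and $S^0=F1$. The question is whether $\ell(S,x,T)\leq n+m-2$. For $T=S$ and the maximally entangled vector $x=1$, the number $\ell(S):=\ell(S,1,S)$ is the \emph{length} of $S$, and the question becomes the conjecture $\ell(S)\leq 2n-2$ made by Paz in 1984 \cite{Paz}.

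Paz's quadratic bound was improved to $O(n^{3/2})$ in \cite{Pappacena} and to $O(n\log n)$ in \cite{Shitov}; see also \cite{Sprung}. The conjecture holds when $S$ contains a nonderogatory matrix \cite{GLMS}. Very recently Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} proved that $\ell(S)\leq \frac{3}{\sqrt2}n-2$, and that the conjecture holds for $n\leq33$ and for odd $n\leq 43$. These results concern $x=1$. For general $x$ they can be used through the elementary estimate $\ell(S,x,T)\leq \ell(S)+m-1$, which gives $m+\frac3{\sqrt2}n-3$. Even the full conjecture of Paz would give only $m+2n-3$ in this way.

We obtain the exact answer once the two sizes differ by a fixed factor.

\begin{thm}\label{thm:matrix}
Let $F$ be any field, let $n\leq m$, and let $S$, $T$, $x$ be as above.
\begin{enumerate}
\item If $m\geq(1+\sqrt2)n-3$, then $\ell(S,x,T)\leq n+m-2$.
\item In all cases, $\ell(S,x,T)\leq\frac54(n+m)-2$.
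\end{enumerate}
\end{thm}

The first bound is attained by two paths. Hence, in this range, the classical grid has the largest diameter among all products of strongly connected quantum graphs of the given orders (Theorem \ref{thm:graphs}). For $m\geq(1+\sqrt2)n$, every extremal example even has the same sphere sizes as the grid (Corollary \ref{cor:rigid}). To our knowledge, this is the first sharp bound of Paz's type that holds for all generating families with both sizes unbounded. We also prove Paz's conjecture for presentations of low degree (Theorem \ref{thm:presentation}). We do \emph{not} prove Paz's conjecture in general, and for $x=1$, $T=S$ the bound of \cite{VGSA} remains the best one.

Our strategy is to show that, when $\ell(S,x,T)$ is large, every sphere $X_j/X_{j-1}$ is at least as large as the corresponding diagonal of a grid of width $n$. This is modeled on the vertex-isoperimetric inequality for grids \cite{BL}. A sphere that is too small produces a representation of the free algebra of dimension less than $n$ over a division algebra. We show that some polynomial annihilates this representation and takes the value $1$ on $S$. We also show that the given $n$-dimensional representation is a quotient of a reduction of it, and these two facts are incompatible.

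The closest earlier work is \cite{VGSA}, and several ingredients come from there. That paper uses a generic matrix pencil to turn a plateau in a table of dimensions into a representation satisfying the relations of low degree. It controls the simple factors by working with matrices of large prime size, and it reaches a contradiction at a singular point of the pencil. We construct the representation from a Hankel matrix, by the classical realization procedure for weighted automata \cite{CP,Fliess}. This treats the starting vector and the last functional symmetrically, and gives the sharp size of the spheres at both ends. The other new step is a count of the poles of Hankel minors (Proposition \ref{prop:lattice}).

Section \ref{sec:prelim} defines the diameter and collects the algebraic tools. Section \ref{sec:hankel} constructs and studies the representation attached to a small sphere. Section \ref{sec:diameter} contains the proofs of the main results.

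\section{Preliminaries}\label{sec:prelim}

Let $\G=(\M,\psi,A)$ be a real quantum graph in the sense of \cite{CGW}, possibly directed and non-tracial. We represent $\M\simeq\bigoplus_a M_{n_a}$ on $H=\bigoplus_a\C^{n_a}$ and call $\dim H$ the \emph{order} of $\G$. For a classical graph this is the number of vertices. Let $S_\G\subset B(H)$ be the associated $\M'$-bimodule. It is spanned by the Kraus operators of the KMS implementation $\widetilde A$, which is conjugate to $A$ by an order automorphism of $\M$. By \cite[Propositions 3.7 and 4.8]{CGW}, the map $A$ is irreducible if and only if $S_\G$ generates $B(H)$. In this case $\G$ is called \emph{strongly connected}.

\begin{defn}
The \emph{diameter} $\diam\G$ is the least $k\geq0$ such that $(\mathrm{id}+A)^k$ maps every nonzero positive element of $\M$ to an invertible one.
\end{defn}

The range of $(\mathrm{id}+\widetilde A)^k(p)$ is $(S_\G+\M')^k\,pH$. So $\diam\G$ is the least $k$ such that this space equals $H$ for every nonzero projection $p\in\M$. For classical graphs we recover the usual diameter.

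The \emph{Cartesian product} $\G_1\cart\G_2$ is the quantum graph on $\M_1\otimes\M_2$ with bimodule $S_{\G_1}\otimes\M_2'+\M_1'\otimes S_{\G_2}$ (see \cite{dSM}). Suppose that the factors are strongly connected, of orders $n$ and $m$. Identify $H_1\otimes H_2$ with $M_{n\times m}(\C)$, and put $S=S_{\G_1}+\M_1'$ and $T=(S_{\G_2}+\M_2')^{\mathsf T}$. Choosing a nonzero vector in the range of a given projection, we get
\begin{equation}\label{eq:reduction}
\diam(\G_1\cart\G_2)\leq\max_{x\neq0}\ell(S,x,T).
\end{equation}

Extending the field does not change the dimensions in \eqref{eq:balls}. If $n=1$, the spaces $xT^j$ increase strictly until they contain all rows, so $\ell(S,x,T)\leq m-1$. We may therefore adopt the following convention.

\begin{conv}
The field $F$ is algebraically closed and $2\leq n\leq m$. We fix $S$, $T$, $x$ and write
\[
\ell=\ell(S,x,T),\qquad X_{-1}=0,\qquad w_j=\dim X_j-\dim X_{j-1}\quad(0\leq j\leq\ell).
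\]
Let $\F$ be the free algebra on finitely many letters, labelled by matrices that span $S$ together with $1$. Let $\F_j$ be the span of the words of length at most $j$, with $\F_{-1}=0$. The value of $f\in\F$ in $M_n(F)$ is $f(S)$, and $\mathcal I=\{f:f(S)=0\}$. We write $fy$ for $f(S)y$ when $y$ is a matrix or a column with $n$ rows.
\end{conv}

We will use four standard results from ring theory.

\begin{thm}\label{thm:ring}
\leavevmode
\begin{enumerate}
\item (Bergman; see \cite[Chapter 2]{KL}.) Let an algebra be generated by a finite-dimensional subspace $U\ni1$. If $\dim U^k-\dim U^{k-1}\leq k$ for some $k\geq1$, then its Gelfand--Kirillov dimension is at most one.
\item (\cite{SSW}.) A finitely generated algebra of Gelfand--Kirillov dimension at most one satisfies a nonzero multilinear polynomial identity.
\item (Amitsur--Levitzki; see \cite{Rowen}.) A central simple algebra of degree $d$ satisfies the standard identity of every degree $\geq2d$, and no nonzero multilinear identity of degree less than $2d$.
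\item (Amitsur; see \cite{Rowen}.) Two or more generic $q\times q$ matrices generate a domain. Inverting its nonzero central elements, which are scalar matrices, gives a division algebra of dimension $q^2$ over its center.
\end{enumerate}
\end{thm}

Let $\beta$ be the least $k\geq1$ such that $\dim S^k-\dim S^{k-1}\leq k$.

\begin{lemma}\label{lem:beta}
We have $\beta<\sqrt2\,n$. The quotient $\overline{\F}$ of $\F$ by the ideal generated by $\mathcal I\cap\F_\beta$ satisfies a nonzero multilinear identity.
\end{lemma}

\begin{proof}
By minimality of $\beta$ we have $n^2\geq\dim S^{\beta-1}\geq1+2+\dots+\beta>\beta^2/2$. For $j\leq\beta$ the image of $\F_j$ in $\overline\F$ has dimension $\dim S^j$. Now apply parts (1) and (2) of Theorem \ref{thm:ring}.
\end{proof}

Fix a prime $q$ larger than both $m^2$ and the degree of this identity. Choose a basis $t_0=1,t_1,\dots,t_g$ of $T$; here $g\geq1$ because $m\geq2$. Let $Y_0,\dots,Y_g$ be generic $q\times q$ matrices, let $K$ be the field of rational functions in their entries, and let $E\subset M_q(K)$ be the division algebra from Theorem \ref{thm:ring}(4). Put
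\[
G=\sum_{b=0}^g t_b\otimes Y_b\in M_m(E)\subset M_{mq}(K),\qquad \Delta=\det G.
\]
The polynomial $\Delta$ is homogeneous of degree $mq$, and it is nonzero because $t_0=1$. So $G$ is not a zero divisor in $M_m(E)$, and hence it is invertible there. Write $G^{-1}=(g_{ij})_{i,j\leq m}$ with $g_{ij}\in E$.

The irreducibility statement in the next lemma is due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} in characteristic zero. The dimension count in the proof is of the kind used in \cite[Section 4.3]{VGSA}.

\begin{lemma}\label{lem:pencil}
The polynomial $\Delta$ is irreducible. Let $\OO\subset K$ be the discrete valuation ring defined by $\Delta$, with residue field $\kappa$. There are linearly independent columns $\omega_1,\dots,\omega_m\in\kappa^q$ and linearly independent rows $\theta_1,\dots,\theta_m\in\kappa^{1\times q}$ such that the reduction of $\Delta g_{ij}\in M_q(\OO)$ is $\omega_i\theta_j$.
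\end{lemma}

\begin{proof}
Let $P=(g+1)q^2$ be the dimension of the space of tuples $Y$ over $F$. The support of a nonzero $\omega\in F^m\otimes F^q$ is the least subspace $U$ with $\omega\in U\otimes F^q$. The vectors whose support has dimension $a$ form a variety of dimension $a(m-a)+aq$. For fixed $\omega$, the linear map $Y\mapsto G(Y)\omega$ has image $TU\otimes F^q$.

If $0<a<m$, then $\dim TU\geq a+1$, since $T$ contains $1$ and has no nontrivial invariant subspace. So the tuples with a kernel vector of this kind form a set of dimension at most $P+a(m-a)-q\leq P-2$. The same holds for left kernel vectors, by transposition.

The pairs $(Y,\omega)$ with $G(Y)\omega=0$ and $a=m$ form a vector bundle over an open subset of $F^{mq}$. This is an irreducible variety of dimension $P$. Every component of $\{\Delta=0\}$ has dimension $P-1$. It follows that there is exactly one component, and that at a general point of it the kernel is a line spanned by a vector $\omega=(\omega_1,\dots,\omega_m)$ of full support. Full support means that the $\omega_i$ are linearly independent. Likewise the left kernel is spanned by a row $\theta=(\theta_1,\dots,\theta_m)$ with independent $\theta_j$. After rescaling, the adjugate of $G$ at this point is $\omega\theta$.

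The derivative of $\Delta$ at this point, when $Y_0$ moves in the direction $Z$, is $\sum_i\theta_iZ\omega_i$. It is nonzero for a suitable $Z$. So $\Delta$ has no repeated factor, and it is irreducible. The rank conditions on the adjugate hold on a dense subset of $\{\Delta=0\}$, hence they hold over $\kappa$.
\end{proof}

\section{Hankel matrices}\label{sec:hankel}

Fix a nonzero linear functional $\varphi$ on $M_{n\times m}(F)$ that vanishes on $X_{\ell-1}$. We use the same letter for its extension to matrices with entries in $E$ or $\kappa$. All vector spaces over $E$ are left vector spaces. Define an $E$-linear map
\[
\chi\colon E\otimes\F\to E,\qquad \chi(f)=\varphi(f\,x\,G^{-1}).
\]
For $i,j\geq-1$ put
\[
\mathcal N(i,j)=\{f\in E\otimes\F_i:\ \chi(uf)=0\text{ for all }u\in\F_j\},\qquad
\rho(i,j)=\dim_E\,(E\otimes\F_i)/\mathcal N(i,j).
\]
Thus $\rho(i,j)$ is the rank of a finite corner of the Hankel matrix of $\chi$. It is nondecreasing in each variable. Our first observation is that it is bounded by the size of a sphere.

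\begin{lemma}\label{lem:cut}
For $0\leq s\leq\ell$ we have $\rho(s,\ell-s)\leq w_s$.
\end{lemma}

\begin{proof}
Consider the $E$-linear map $y\mapsto(\varphi(uyG^{-1}))_{|u|\leq\ell-s}$ on $E\otimes X_s$. Its rank is at least $\rho(s,\ell-s)$, since $\F_sx\subset X_s$. Because $X_{s-1}T\subset X_s$ and $G$ is invertible, the space $(E\otimes X_{s-1})G$ lies in $E\otimes X_s$ and has codimension $w_s$ there. The map vanishes on this space, because $uX_{s-1}\subset X_{\ell-1}$.
\end{proof}

By a \emph{module} we will mean a finite-dimensional vector space over $E$ with a unital action of $\F$ by $E$-linear maps.

\begin{prop}\label{prop:realization}
Suppose that $c:=w_s\leq\min(s,\ell-s)$. Then there are a module $V$ of dimension $h\leq c$, a vector $\xi\in V$, an $E$-linear functional $\eta$ on $V$ and an integer $N\geq\ell-c+h$ with the following properties.
\begin{enumerate}
\item\label{r1} $\eta(f\xi)=\chi(f)$ for all $f\in\F_N$.
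\item\label{r2} The vectors $u\xi$ with $|u|\leq h-1$ span $V$. The functionals $\eta\circ u$ with $|u|\leq h-1$ separate the points of $V$.
\item\label{r3} If $\ell\geq2c+D-2$, then $\mathcal I\cap\F_D$ annihilates $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Start at $(s,\ell-s)$, where $\rho\leq c$ by Lemma \ref{lem:cut}. As long as lowering one coordinate by one strictly lowers $\rho$, make such a move. Suppose that we stop at $(I,J)$, and let $h=\rho(I,J)$. We have made at most $c-h$ moves. Hence $I,J\geq h\geq0$, the number $N:=I+J$ is at least $\ell-c+h$, and
\[
\rho(I-1,J)=\rho(I,J)=\rho(I,J-1).
\]
Put $V=(E\otimes\F_I)/\mathcal N(I,J)$. By the first equality, every class has a representative in $E\otimes\F_{I-1}$. By the second, $\mathcal N(I,J)=\mathcal N(I,J-1)$.

For a letter $z$ and $f\in E\otimes\F_{I-1}$ define $z[f]=[zf]$. This is well defined: if $f\in\mathcal N(I,J)$, then $zf\in\mathcal N(I,J-1)$. Put $\xi=[1]$ and $\eta[f]=\chi(f)$. Then $v\xi=[v]$ for $|v|\leq I$. We claim that
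\begin{equation}\label{eq:realization}
\eta(u[f])=\chi(uf)\qquad(|u|\leq J,\ f\in E\otimes\F_I).
\end{equation}
This is clear for the empty word. If $u=u'z$, choose $f'\in E\otimes\F_{I-1}$ with $[f']=[f]$. By induction, $\eta(u[f])=\eta(u'[zf'])=\chi(uf')$. This equals $\chi(uf)$ because $f-f'\in\mathcal N(I,J)$. Every word of length at most $N$ is a product $uv$ with $|u|\leq J$ and $|v|\leq I$, so \eqref{r1} follows.

The vectors $u\xi$ span $V$, and by \eqref{eq:realization} the functionals $\eta\circ u$ separate its points. The spans of $\{u\xi:|u|\leq j\}$, for $j=-1,0,1,\dots$, increase strictly until they stabilize. The common kernels of $\{\eta\circ u:|u|\leq j\}$ decrease strictly until they stabilize. This proves \eqref{r2}.

Finally, if $\ell\geq2c+D-2$, then $N\geq c+h+D-2\geq 2(h-1)+D$. For $f\in\mathcal I\cap\F_D$ and $|u|,|v|\leq h-1$ we get $\eta(ufv\xi)=\chi(ufv)=0$. By \eqref{r2}, $fV=0$.
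\end{proof}

For the rest of this section we fix $s$ with
\[
c=w_s\leq\min(s,\ \ell-s,\ n-1),
\]
together with the data $V,h,\xi,\eta,N$ of Proposition \ref{prop:realization}. We first separate $V$ from the given representation on $F^n$.

\begin{prop}\label{prop:separate}
If $\ell\geq2c+\beta-2$, then there is $f\in\F$ with $fV=0$ and $f(S)=1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:realization}\eqref{r3}, the action on $V$ factors through $\overline\F$. Let $V'$ be a composition factor of the module $V$, of dimension $h'\leq h$. Let $Z$ be the center of $E$, and let $B$ be the $Z$-span of the image of $\F$ in $\mathrm{End}_E(V')$.

Every nonzero ideal $\mathfrak a$ of $B$ satisfies $\mathfrak aV'=V'$. So $B$ is prime. Being finite-dimensional over $Z$, it is simple. Let $d$ be its degree over its center. Since $B$ satisfies the multilinear identity of Lemma \ref{lem:beta}, Theorem \ref{thm:ring}(3) gives $d<q$. The dimension of any representation of a central simple algebra is divisible by its degree. Hence $d$ divides $\dim_ZV'=h'q^2$. As $q$ is prime, $d$ divides $h'$, so $d\leq n-1$.

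Let $\mathcal J\subset\F$ be the ideal generated by all values of the standard polynomial of degree $2n-2$. By Theorem \ref{thm:ring}(3), $\mathcal J$ annihilates every composition factor of $V$, so $\mathcal J^nV=0$. By the same result the image of $\mathcal J$ in $M_n(F)$ is nonzero, so it is all of $M_n(F)$. Hence $\mathcal J^n$ contains an element with value $1$.
\end{proof}

Next we recover the representation on $F^n$ from $V$, by reducing modulo $\Delta$. The space of rows $K^{1\times q}$ carries a right action of $E\subset M_q(K)$. Put
\[
V_K=K^{1\times q}\otimes_EV,\qquad \eta_K(e\otimes\zeta)=e\,\eta(\zeta)\in K^{1\times q}.
\]
The space $V_K$ has dimension $qh$ over $K$, and $\F$ acts on it $K$-linearly. Let $e_1,\dots,e_q$ be the standard rows. Let $\Lambda_i\subset V_K$ be the $\OO$-span of the vectors $e_\alpha\otimes u\xi$ with $|u|\leq i$. For $e\in\OO^{1\times q}$ with reduction $\bar e$, put
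\[
b(e)=(\bar e\,\omega_1,\dots,\bar e\,\omega_m)^{\mathsf T}\in\kappa^m.
\]
The map $b$ is onto, by Lemma \ref{lem:pencil}.

\begin{lemma}\label{lem:residue}
For $0\leq i\leq N-n+1$ there is a nonzero $\OO$-linear map $R\colon\Lambda_i\to\kappa^n$ such that
\[
R(e\otimes u\xi)=u\,x\,b(e)\qquad(e\in\OO^{1\times q},\ |u|\leq i).
\]
In particular, if $N\geq n-1$, then $h\geq1$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{|u|\leq i}e_u\otimes u\xi=0$ with $e_u\in\OO^{1\times q}$, and put $y=\sum_u u\,x\,b(e_u)$. We must show that $y=0$. Let $|v|\leq n-1$. Applying $\eta_K\circ v$ and using Proposition \ref{prop:realization}\eqref{r1}, we obtain
\[
\sum_ue_u\,\chi(vu)=0.
\]
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard columns of length $m$. Then $\chi(f)=\sum_{a,j}\varphi(fx\varepsilon_a\varepsilon_j^{\mathsf T})\,g_{aj}$ for $f\in\F$. Multiply the displayed equation by $\Delta$ and reduce. By Lemma \ref{lem:pencil} the result is
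\[
\sum_{j=1}^m\varphi(v\,y\,\varepsilon_j^{\mathsf T})\,\theta_j=0 .
\]
The $\theta_j$ are independent, so $\varphi(vy\varepsilon_j^{\mathsf T})=0$ for all $j$ and all $|v|\leq n-1$. If $y\neq0$, the vectors $vy$ with $|v|\leq n-1$ span $\kappa^n$, because $S$ generates the full matrix algebra. This would force $\varphi=0$. Thus $R$ is well defined. It is nonzero because $x\neq0$ and $b$ is onto.
\end{proof}

\begin{prop}\label{prop:lattice}
If $\ell\geq2n+c-2$, then every $f\in\F$ with $fV=0$ satisfies $f(S)=0$.
\end{prop}

\begin{proof}
We have $N\geq2n+h-2$, so $h\geq1$ by Lemma \ref{lem:residue}. We claim that two consecutive terms of the chain
\begin{equation}\label{eq:chain}
\Lambda_{h-1}\subset\Lambda_h\subset\dots\subset\Lambda_{h+n-1}
\end{equation}
coincide.

By Proposition \ref{prop:realization}\eqref{r2}, each of these terms spans $V_K$ over $K$. By the same result, the coordinates of the maps $\eta_K\circ v$ with $|v|\leq h-1$ span the dual of $V_K$. Choose $qh$ of these coordinates that form a basis, and use them to identify $V_K$ with $K^{qh}$. Let $\delta_i$ be the least valuation of the determinant of $qh$ vectors of the form $e_\alpha\otimes u\xi$ with $|u|\leq i$. Since $\OO$ is a discrete valuation ring, $\Lambda_{i+1}/\Lambda_i$ has length $\delta_i-\delta_{i+1}$ for $i\geq h-1$.

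For $i\leq h+n-1$ we have $|vu|\leq2h+n-2\leq N$. So the entries of each such determinant are entries of the matrices $\chi(vu)$. Let $\mathbf G$ be the matrix of right multiplication by $G$ on $M_{n\times m}(F)\otimes K^{1\times q}$, acting on row vectors. It has size $nmq$, its entries are linear forms, and $\det\mathbf G=\Delta^n$. The $(\alpha,\gamma)$ entry of $\chi(vu)$ is obtained by applying the functional $y\otimes e\mapsto\varphi(vy)\,e_{(\gamma)}$ to the vector $(ux\otimes e_\alpha)\mathbf G^{-1}$, where $e_{(\gamma)}$ is the $\gamma$-th coordinate of $e$. Both this functional and the vector $ux\otimes e_\alpha$ are defined over $F$. Our determinant therefore has the form
\[
\det(\mathbf A\mathbf G^{-1}\mathbf B)=\pm\,\Delta^{-n}\det\begin{pmatrix}\mathbf G&\mathbf B\\ \mathbf A&0\end{pmatrix},
\]
where $\mathbf A$ and $\mathbf B$ are matrices over $F$ with $qh$ rows and $qh$ columns, respectively. The last determinant is a polynomial of degree at most $nmq-qh<n\deg\Delta$. If it is nonzero, it is not divisible by $\Delta^n$. Hence
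\[
-n\leq\delta_i\leq-1\qquad(h-1\leq i\leq h+n-1).
\]
The chain \eqref{eq:chain} has $n+1$ terms, so the claim follows.

Let $\Lambda:=\Lambda_i=\Lambda_{i+1}$, where $i+1\leq h+n-1\leq N-n+1$. Every letter maps $\Lambda_i$ into $\Lambda_{i+1}$, so $\Lambda$ is invariant under $\F$. Let $R$ be the map that Lemma \ref{lem:residue} gives on $\Lambda_{i+1}$. It commutes with every letter on the generators of $\Lambda_i$, so it intertwines the actions of $\F$ on $\Lambda$ and on $\kappa^n$. Its image is a nonzero invariant subspace of $\kappa^n$, hence $R$ is onto. An element that annihilates $V$ annihilates $\Lambda$, and therefore also $\kappa^n$.
\end{proof}

\section{Diameter}\label{sec:diameter}

Comparing Propositions \ref{prop:separate} and \ref{prop:lattice} gives a lower bound for every sphere.

\begin{thm}\label{thm:spheres}
Put
\[
c_0=\min\Big(n,\ \Big\lfloor\frac{\ell-\beta}2\Big\rfloor+2,\ \ell-2n+3\Big).
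\]
Then $w_s\geq\min(s+1,\ \ell-s+1,\ c_0)$ for all $0\leq s\leq\ell$.
\end{thm}

\begin{proof}
Suppose that this fails for some $s$, and let $c=w_s$. Then $c\leq\min(s,\ell-s,n-1)$, $\ell\geq2c+\beta-2$ and $\ell\geq2n+c-2$. Proposition \ref{prop:separate} gives $f$ with $fV=0$ and $f(S)=1$. This contradicts Proposition \ref{prop:lattice}.
\end{proof}

It remains to add up the sizes of the spheres.

\begin{lemma}\label{lem:count}
Suppose that $\ell\geq n+m-1$. Let $k\leq n$ be an integer such that $w_s\geq\min(s+1,\ell-s+1,k)$ for all $s$. Then
\[
k(\ell+2-k)\leq nm\qquad\text{and}\qquad k<n.
\]
If moreover $k=\lfloor(\ell-D)/2\rfloor+2$ for an integer $D$, then $(\ell+2)^2\leq4nm+(D-1)^2$.
\end{lemma}

\begin{proof}
The first inequality is trivial for $k\leq0$. For $k\geq1$ we have $\ell+1\geq2k$, so
\[
nm=\sum_{s=0}^\ell w_s\geq k(\ell+1)-k(k-1)=k(\ell+2-k).
\]
For $k=n$ this would give $\ell\leq n+m-2$, so $k<n$. In the last assertion we have $(\ell+3-D)/2\leq k\leq(\ell+2)/2$. The function $t\mapsto t(\ell+2-t)$ is increasing on this interval, so $4nm\geq(\ell+3-D)(\ell+1+D)=(\ell+2)^2-(D-1)^2$.
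\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Both assertions hold if $\ell\leq n+m-2$. So assume that $\ell\geq n+m-1$. By Theorem \ref{thm:spheres} and Lemma \ref{lem:count}, $c_0<n$.

(1) Suppose that $m\geq(1+\sqrt2)n-3$. Lemma \ref{lem:beta} gives $m\geq n+\beta-3$. Hence $\ell-\beta\geq2n-4$, and the second term in the definition of $c_0$ is at least $n$. We also have $m\geq2n-2$; this follows from the hypothesis when $n\geq3$, and from $m\geq n$ when $n=2$. Hence the third term is at least $m-n+2\geq n$. So $c_0=n$, a contradiction.

(2) If $c_0$ equals the second term, then Lemmas \ref{lem:count} and \ref{lem:beta} give
\[
(\ell+2)^2\leq4nm+2n^2\leq\tfrac32(n+m)^2\leq\big(\tfrac54\big)^2(n+m)^2.
\]
If $c_0$ equals the third term, then $(\ell-2n+3)(2n-1)\leq nm$. Since $\frac{n}{2n-1}\leq1$ and $\frac{n^2}{2n-1}\leq\frac n2+1$, this gives
\[
\ell+2\leq2n-1+\frac{nm}{2n-1}\leq\frac52n+(m-n)\leq\frac54(n+m).\qedhere
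\]
\end{proof}

\begin{thm}\label{thm:graphs}
Let $\G_1$ and $\G_2$ be strongly connected quantum graphs of orders $n\leq m$. If $m\geq(1+\sqrt2)n-3$, then
\[
\diam(\G_1\cart\G_2)\leq n+m-2,
\]
and equality holds for two classical paths. For all $n\leq m$ the diameter is at most $\frac54(n+m)-2$.
\end{thm}

\begin{proof}
Combine \eqref{eq:reduction} with Theorem \ref{thm:matrix}. Opposite corners of the $n\times m$ grid are at distance $n+m-2$.
\end{proof}

\begin{rem}
Theorem \ref{thm:matrix}(1) is sharp over every field. Take for $S$ and $T$ the spaces of tridiagonal matrices, and for $x$ the matrix unit in position $(1,1)$. Then the $(n,m)$ entry vanishes on $X_{n+m-3}$.

The theorem also has a Perron--Frobenius reading. Let $\Phi_1$ and $\Phi_2$ be irreducible completely positive maps on $M_n(\C)$ and $M_m(\C)$, with $n$ and $m$ as in part (1). Applying it to the spans of the Kraus operators and the identity shows that
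\[
(\mathrm{id}+\Phi_1\otimes\mathrm{id}+\mathrm{id}\otimes\Phi_2)^{n+m-2}
\]
maps every nonzero positive matrix to an invertible one. The general exponent from \cite{EHK} is $nm-1$.
\end{rem}

The same estimates determine the spheres in the extremal case.

\begin{cor}\label{cor:rigid}
If $m\geq(1+\sqrt2)n$ and $\ell=n+m-2$, then $w_s=\min(s+1,\ell-s+1,n)$ for all $s$. These are the sizes of the diagonals of the $n\times m$ grid.
\end{cor}

\begin{proof}
Here $\ell-\beta\geq2n-4$ and $\ell\geq3n-3$, so $c_0=n$ in Theorem \ref{thm:spheres}. The lower bounds add up to $n(\ell+2-n)=nm$, so all of them are equalities.
\end{proof}

\subsection{Presentations of low degree}
When the relations of low degree define the matrix algebra itself, the method also reaches square matrices.

\begin{thm}\label{thm:presentation}
Suppose that the ideal $\mathcal I$ is generated by polynomials of degree at most $D$. Then for all $m\geq n$, all $T$ and all $x\neq0$,
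\[
(\ell(S,x,T)+2)^2\leq\max\big((n+m)^2,\ 4nm+(D-1)^2\big).
\]
In particular, if $D\leq2\sqrt n+1$, then $\ell(S)\leq2n-2$.
\end{thm}

\begin{proof}
Assume that $\ell\geq n+m-1$, and put $k=\min(n,\lfloor(\ell-D)/2\rfloor+2)$. Suppose that $c=w_s<\min(s+1,\ell-s+1,k)$ for some $s$, and let $V$ be given by Proposition \ref{prop:realization}. Since $N\geq\ell-c\geq n$, Lemma \ref{lem:residue} gives $h\geq1$. Since $\ell\geq2c+D-2$, the ideal $\mathcal I$ annihilates $V$. So $M_n(F)$ acts unitally on $V$, and its matrix units split $V$ into $n$ subspaces of equal dimension. This contradicts $1\leq h\leq c<n$.

Thus Lemma \ref{lem:count} applies with this $k$. It gives $k<n$, and then the required inequality. For the last assertion take $T=S$ and $x=1$. If $(D-1)^2\leq4n$, then $(\ell(S)+2)^2<(2n+1)^2$.
\end{proof}

\begin{rem}
We do not know whether $\ell(S,x,T)\leq n+m-2$ holds for all $S$ in the remaining range $n\leq m<(1+\sqrt2)n-3$. The factor $1+\sqrt2$ enters only through Lemma \ref{lem:beta}, which needs relations of degree up to $\sqrt2\,n$ to force a polynomial identity. A positive answer for $m=n$ would imply Paz's conjecture.
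\end{rem}

\begin{thebibliography}{VGSA26}

\bibitem[BL91]{BL} B.~Bollob\'as and I.~Leader, \emph{Compressions and isoperimetric inequalities}, J. Combin. Theory Ser. A \textbf{56} (1991), 47--62.

\bibitem[CP71]{CP} J.~W.~Carlyle and A.~Paz, \emph{Realizations by stochastic finite automata}, J. Comput. System Sci. \textbf{5} (1971), 26--40.

\bibitem[CS21]{Swift} J.~A.~Ch\'avez-Dom\'inguez and A.~T.~Swift, \emph{Connectivity for quantum graphs}, Linear Algebra Appl. \textbf{608} (2021), 37--53.

\bibitem[CGW25]{CGW} K.~Courtney, P.~Ganesan and M.~Wasilewski, \emph{Connectivity for quantum graphs via quantum adjacency operators}, arXiv:2505.22519.

\bibitem[dSM24]{dSM} R.~de Santiago and A.~M.~McNamara, \emph{Quantum chromatic number of products of quantum graphs}, preprint, 2024.

\bibitem[DSW13]{DSW} R.~Duan, S.~Severini and A.~Winter, \emph{Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'asz number}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1164--1174.

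\bibitem[EHK78]{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn, \emph{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. (2) \textbf{17} (1978), 345--355.

\bibitem[Fli74]{Fliess} M.~Fliess, \emph{Matrices de Hankel}, J. Math. Pures Appl. \textbf{53} (1974), 197--222.

\bibitem[GLM\v{S}18]{GLMS} A.~Guterman, T.~Laffey, O.~Markova and H.~\v{S}migoc, \emph{A resolution of Paz's conjecture in the presence of a nonderogatory matrix}, Linear Algebra Appl. \textbf{543} (2018), 234--250.

\bibitem[HKV18]{HKV} J.~W.~Helton, I.~Klep and J.~Vol\v{c}i\v{c}, \emph{Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. \textbf{331} (2018), 589--626.

\bibitem[KL00]{KL} G.~R.~Krause and T.~H.~Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[MRV18]{MRV} B.~Musto, D.~Reutter and D.~Verdon, \emph{A compositional approach to quantum functions}, J. Math. Phys. \textbf{59} (2018), 081706.

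\bibitem[Pap97]{Pappacena} C.~J.~Pappacena, \emph{An upper bound for the length of a finite-dimensional algebra}, J. Algebra \textbf{197} (1997), 535--545.

\bibitem[Paz84]{Paz} A.~Paz, \emph{An application of the Cayley--Hamilton theorem to matrix polynomials in several variables}, Linear and Multilinear Algebra \textbf{15} (1984), 161--170.

\bibitem[Row80]{Rowen} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Shi19]{Shitov} Y.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory \textbf{13} (2019), 1501--1507.

\bibitem[SSW85]{SSW} L.~W.~Small, J.~T.~Stafford and R.~B.~Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem[Spr26]{Sprung} F.~I.~Sprung, \emph{A log-log saving for matrix-algebra length and terseness}, arXiv:2607.16679.

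\bibitem[VGSA26]{VGSA} I.~Vorotnikov, N.~Glebskii, A.~Shipova and I.~Afanasev, \emph{A linear upper bound in Paz's length conjecture}, arXiv:2612.41381.

\bibitem[Wea12]{Weaver} N.~Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1010.

\end{thebibliography}

\end{document}
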